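# A short proof of the asymptotic optimality of the Leap rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Fellouris proved that their Leap rule minimizes, to first order, the expected sample size among sequential multiple tests that control generalized familywise error rates of both types. We give a short, self-contained proof of the full theorem. One exchange argument describes the stopping region without order statistics. The lower bound is then a change of measure at a fixed time, the upper bound is a sum of tail probabilities, and error control is Ville's inequality. The method also gives their two companion theorems and a new additive bound on the excess sample size.

## 1. The theorem

There are $J$ independent data streams. Stream $j\in[J]=\{1,\dots,J\}$ has law $P_0^j$ (noise) or $P_1^j$ (signal). On the first $n$ observations these laws are mutually absolutely continuous, with log-likelihood ratio $\lambda_j(n)=\log(dP_1^j/dP_0^j)$ and $\lambda_j(0)=0$. Let $\lambda(n)$ be the vector of these statistics, and let $\mathcal F_n$ be generated by the first $n$ observations of all streams. Write $P_A$ and $E_A$ for probability and expectation when the set of signals is $A\subseteq[J]$.

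A *procedure* is a stopping time $T$ together with an $\mathcal F_T$-measurable set $D\subseteq[J]$ of declared signals. Fix integers $k_1,k_2\ge1$ with $k_1+k_2\le J$. The class $\Delta(\alpha,\beta)$ consists of the procedures with

$$
P_A(|D\setminus A|\ge k_1)\le\alpha,\qquad P_A(|A\setminus D|\ge k_2)\le\beta\qquad\text{for every }A.
$$

Let $N_A^*$ be the infimum of $E_AT$ over this class.

**Assumption (H).** There are $I_0^j,I_1^j\in(0,\infty)$ such that $\lambda_j(n)/n$ tends almost surely to $I_1^j$ under $P_1^j$ and to $-I_0^j$ under $P_0^j$. For each $j$, either $\lambda_j$ has i.i.d. increments under both laws, or both convergences are *complete*: for every $\varepsilon>0$, the probabilities of a deviation larger than $\varepsilon$ are summable in $n$.

Given $A$, define the drift vector $\mu$ by $\mu_j=I_1^j$ for $j\in A$ and $\mu_j=-I_0^j$ for $j\notin A$.

**The Leap rule.** Suppose $x\in\mathbb R^J$ has $p$ positive coordinates, $\hat x_1\le\dots\le\hat x_p$. Let $\check x_1\le\dots\le\check x_{J-p}$ be the absolute values of the others. Extend both lists by $0$ on the left and by $\infty$ on the right. For $\ell\in\mathbb Z$ put

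$$
U_\ell(x)=\sum_{i=1}^{k_1}\hat x_{i-\ell},\qquad V_\ell(x)=\sum_{i=1}^{k_2}\check x_{i+\ell}.
$$

Let $B_\ell(x)$ be the set of indices of the $p+\ell$ largest coordinates, with ties broken in a fixed way. It is $[J]$ if $p+\ell>J$ and empty if $p+\ell<0$.

Given thresholds $a,b>0$, say that $\ell$ *passes* at $x$ if $U_\ell(x)\ge b$ and $V_\ell(x)\ge a$. This requires $-k_2<\ell<k_1$, since otherwise one of the sums is zero. Let $R(a,b)$ be the set of $x$ at which some $\ell$ passes. The Leap rule is

$$
T_L=\inf\{n\ge1:\lambda(n)\in R(a,b)\},\qquad D_L=B_\ell(\lambda(T_L))\ \text{ for the largest passing }\ell .
$$

This is the rule of [1] with its two families of stopping times merged: $\ell\ge0$ gives their $\hat\tau_\ell$, and $\ell<0$ gives their $\check\tau_{-\ell}$. The sets $B_\ell$ are nested, so $D_L$ is the union of the passing sets, as in [1].

Finally, put

$$
t(a,b)=\min_{-k_2<\ell<k_1}\max\Big\{\frac b{U_\ell(\mu)},\frac a{V_\ell(\mu)}\Big\},\qquad L_A=t(|\log\beta|,|\log\alpha|). \tag{1}
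$$

**Theorem 1** (Song and Fellouris [1, Theorems 4.1 and 4.3]). *Assume (H).*

*(a) The Leap rule belongs to $\Delta(\alpha,\beta)$ when*

$$
a=|\log\beta|+\log\Big(2^{k_2}\tbinom J{k_2}\Big),\qquad b=|\log\alpha|+\log\Big(2^{k_1}\tbinom J{k_1}\Big). \tag{2}
$$

*(b) Let $\alpha,\beta\to0$ at arbitrary relative rates. Take any thresholds $a\sim|\log\beta|$ and $b\sim|\log\alpha|$ for which the Leap rule belongs to $\Delta(\alpha,\beta)$. Then, for every $A\subseteq[J]$,*

$$
E_AT_L\sim L_A\sim N_A^*.
$$

## 2. Previous work and what is new

To my knowledge, the proof in [1] is the only earlier proof of Theorem 1 in full. Two later papers go further in other directions, under narrower assumptions.

- Tsopelakos and Fellouris [2] allow sampling constraints. They assume i.i.d. data, extra moments and, for $0<|A|<J$, that $|\log\alpha|/|\log\beta|$ has a positive finite limit.
- Liu and Song [3] prove that $E_AT_L-N_A^*$ stays bounded, by comparison with a Bayesian rule analysed by Lorden [4]. They assume i.i.d. data, finite second moments of the log-likelihood ratios, and that $\alpha$ and $\beta$ vanish at the same rate.

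**The main contribution is the proof in Section 3.** The proof in [1] uses seven lemmas and two imported limit theorems. Ours uses one lemma and textbook facts.

| Part | In [1] | Here |
|---|---|---|
| Combinatorics | Least favourable configurations for each decision, in three cases (Lemmas C.2–C.4) | One exchange argument, shared by all parts |
| Lower bound | Change of measure at the stopping time, and a maximal law of large numbers from [5] (Lemma F.1) | Change of measure at a fixed time, and the weak law |
| Upper bound | Two renewal arguments, one using Farrell's uniform integrability theorem [6] (Lemmas 4.2, F.2) | One tail sum |
| Error control | Bounds for each component rule, then recombined (Lemma C.1) | One product martingale |

Section 4 gives short proofs of the other two optimality theorems of [1]. Section 5 proves a new additive bound. It extends the bounded excess result of [3] to finite first moments and to very unequal error levels. Neither section is needed for Theorem 1.

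**Credit for ideas.** Condition (3) below is a two-threshold form of the parallel generalized likelihood ratio test of Garivier and Kaufmann [7]. They also use the fixed-time change of measure, which they call the "low-level form". Letting the alternative measure depend on the decision is already central in [1]. The pathwise comparison with a Bayesian rule in [3] is close in spirit to our lemma. The simplification comes from identifying the Leap rule exactly with (3), and then applying (3) to the decision of an arbitrary competitor.

Besides Markov's inequality and dominated convergence, Section 3 uses two standard facts.

- *Ville's inequality.* A nonnegative martingale $W$ satisfies $P(\sup_nW(n)\ge c)\le EW(0)/c$ for $c>0$.
- *The converse strong law.* If averages of i.i.d. variables converge almost surely to a finite constant, then the variables are integrable with that mean.

## 3. Proof of Theorem 1

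Fix $A$. Write $u^+=\max(u,0)$ and $u^-=\max(-u,0)$.

### Step 1. The stopping region

Say that $x$ *certifies* a set $D\subseteq[J]$, at thresholds $(a,b)$, if

$$
\begin{aligned}
\sum_{j\in S}x_j^+&\ge b\quad\text{for every }S\subseteq D\text{ with }|S|=k_1,\\
\sum_{j\in S}x_j^-&\ge a\quad\text{for every }S\subseteq D^c\text{ with }|S|=k_2.
\end{aligned}\tag{3}
$$

In words, there is enough evidence against every way in which $D$ could be wrong.

**Lemma.** *A vector lies in $R(a,b)$ if and only if it certifies some set. When the Leap rule stops, $\lambda(T_L)$ certifies $D_L$.*

*Proof.* It suffices to consider $-p\le\ell\le J-p$. Indeed, if some $\ell>J-p$ passes, then so does $J-p$, with the same set, because $U_{J-p}\ge U_\ell$ and $V_{J-p}=\infty$. The case $\ell<-p$ is symmetric.

For $\ell$ in this range, the numbers $x_j^+$ with $j\in B_\ell$ are, in increasing order, $\hat x_{1-\ell},\dots,\hat x_p$. The numbers $x_j^-$ with $j\notin B_\ell$ are $\check x_{1+\ell},\dots,\check x_{J-p}$. So for $D=B_\ell$ the smallest sums in (3) are $U_\ell$ and $V_\ell$, with $\min\emptyset=\infty$. Thus $\ell$ passes exactly when $x$ certifies $B_\ell$.

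It remains to show that if $x$ certifies any $D$, then it certifies the set $B_\ell$ of the same size. If $D\ne B_\ell$, take $i\in D\setminus B_\ell$ and $j\in B_\ell\setminus D$. Then $x_j\ge x_i$, so $x_j^+\ge x_i^+$ and $x_i^-\ge x_j^-$. Replacing $i$ by $j$ in $D$ therefore preserves (3). Repeat until $D=B_\ell$. ∎

For $s>0$, definition (1) says that $s\mu\in R(a,b)$ exactly when $s\ge t(a,b)$. By the lemma, a vector stays in $R(a,b)$ when its coordinates move away from zero. Comparing $x$ with multiples of $\mu$ gives

$$
x_j/\mu_j\ge t(a,b)\ \text{ for all }j\quad\Longrightarrow\quad x\in R(a,b), \tag{4}
$$

$$
0<x_j/\mu_j<t(a,b)\ \text{ for all }j\quad\Longrightarrow\quad x\notin R(a,b). \tag{5}
$$

The denominators in (1) are positive. They are never both infinite, since $k_1-\ell>p$ and $k_2+\ell>J-p$ would give $k_1+k_2>J$. Hence

$$
\frac{\min(a,b)}{\sum_j|\mu_j|}\le t(a,b)<\infty .
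$$

In particular, $L_A\to\infty$ as $\alpha,\beta\to0$.

### Step 2. The lower bound

For every $(T,D)\in\Delta(\alpha,\beta)$, every $n\ge1$ and all $a,b>0$, we claim that

$$
P_A(T\le n)\le P_A\big(\lambda(n)\in R(a,b)\big)+\tbinom J{k_1}\alpha e^b+\tbinom J{k_2}\beta e^a. \tag{6}
$$

Suppose $T\le n$ and $\lambda(n)\notin R(a,b)$. By the lemma, $\lambda(n)$ does not certify $D$. So one of the following $\mathcal F_n$-measurable events occurs:

$$
\begin{aligned}
F_S&=\Big\{T\le n,\ S\subseteq D,\ \sum_{j\in S}\lambda_j(n)^+<b\Big\},&&|S|=k_1,\\
F'_S&=\Big\{T\le n,\ S\subseteq D^c,\ \sum_{j\in S}\lambda_j(n)^-<a\Big\},&&|S|=k_2.
\end{aligned}
$$

Under $P_{A\setminus S}$, the event $F_S$ entails $k_1$ false positives, so it has probability at most $\alpha$. On $F_S$,

$$
\frac{dP_A}{dP_{A\setminus S}}\Big|_{\mathcal F_n}=\exp\sum_{j\in S\cap A}\lambda_j(n)<e^b.
$$

Hence $P_A(F_S)\le\alpha e^b$. In the same way, comparison with $P_{A\cup S}$ gives $P_A(F'_S)\le\beta e^a$. Summing over $S$ proves (6).

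Fix $q\in(0,1)$ and apply (6) with

$$
a=q|\log\beta|,\qquad b=q|\log\alpha|,\qquad n=\lfloor q^2L_A\rfloor .
$$

Then $n\to\infty$ and $t(a,b)=qL_A\ge n/q$. Since $\lambda_j(n)/(n\mu_j)\to1$ in probability, (5) shows that the first term on the right of (6) tends to zero. The other two are constant multiples of $\alpha^{1-q}$ and $\beta^{1-q}$.

Thus $P_A(T>q^2L_A)\to1$ uniformly over $\Delta(\alpha,\beta)$, and so $\liminf N_A^*/L_A\ge q^2$. Letting $q\uparrow1$ gives

$$
\liminf N_A^*/L_A\ge1. \tag{7}
$$

### Step 3. The upper bound

For each $q\in(0,1)$,

$$
K(q):=\sum_{j=1}^J\sum_{n\ge1}P_A\big(\lambda_j(n)/\mu_j<qn\big)<\infty. \tag{8}
$$

For a stream with complete convergence, the inner sum is finite by assumption.

For a stream with i.i.d. increments, $\xi=\lambda_j(1)/\mu_j$ has mean $1$ by the converse strong law. Also $e^{-|\mu_j|\xi}$ has mean $1$, because it is the likelihood ratio of the false law to the true one. For $0<s\le|\mu_j|$, convexity places $(e^{-s\xi}-1)/s$ between $-\xi$ and its value at $s=|\mu_j|$. Dominated convergence gives $E_Ae^{-s\xi}=1-s+o(s)$ as $s\downarrow0$. So $\rho=e^{qs}E_Ae^{-s\xi}<1$ for some $s>0$. By Markov's inequality, the $n$th term of the inner sum is at most $\rho^n$. This proves (8).

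Now let $a,b$ be the thresholds of the Leap rule. If $n\ge t(a,b)/q$ and $T_L>n$, then (4) forces $\lambda_j(n)/\mu_j<qn$ for some $j$. Therefore

$$
E_AT_L=\sum_{n\ge0}P_A(T_L>n)\le\frac{t(a,b)}q+1+K(q). \tag{9}
$$

In particular, $T_L$ is almost surely finite.

The function $t$ is nondecreasing in each argument and homogeneous of degree one. So $a\sim|\log\beta|$ and $b\sim|\log\alpha|$ imply $t(a,b)\sim L_A$. Since $q<1$ is arbitrary, (9) gives $\limsup E_AT_L/L_A\le1$. Together with (7) and $N_A^*\le E_AT_L$, this proves (b).

### Step 4. Error control

For $S\subseteq A^c$ with $|S|=k_1$, put

$$
W_S(n)=\prod_{j\in S}\big(1+e^{\lambda_j(n)}\big).
$$

Under $P_A$ this is a product of independent nonnegative martingales. It is therefore a martingale, and $W_S(0)=2^{k_1}$.

If $S\subseteq D_L$, the lemma and the inequality $1+e^u\ge e^{u^+}$ give $W_S(T_L)\ge e^b$. By Ville's inequality and a union bound,

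$$
P_A(|D_L\setminus A|\ge k_1)\le\tbinom J{k_1}2^{k_1}e^{-b}.
$$

For false negatives, use $\prod_{j\in S}(1+e^{-\lambda_j(n)})$ with $S\subseteq A$ and $|S|=k_2$. This gives the bound $\binom J{k_2}2^{k_2}e^{-a}$. With the thresholds (2), the two bounds equal $\alpha$ and $\beta$. This proves (a) and completes the proof of Theorem 1. ∎

**Remark.** Step 2 uses only convergence in probability, and Step 3 uses only (8). Step 4 needs only that the rule stops. That already holds if each $\lambda_j(n)$ tends almost surely to $\pm\infty$ with the correct sign, because $A$ is then eventually certified. This is the hypothesis under which [1] states part (a).

## 4. The two companion theorems

### 4.1. Generalized misclassification rate

Fix $1\le k<J$. Call a procedure *valid* if $P_A(|A\triangle D|\ge k)\le\alpha$ for all $A$. The *Sum-Intersection rule* stops when $\sum_{j\in S}|\lambda_j(n)|\ge b$ for every $k$-set $S$. It declares as signals the streams with $\lambda_j(n)>0$. Let $m=\sum_{j\in S_0}|\mu_j|$, where the $k$-set $S_0$ minimizes this sum.

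**Theorem 2** ([1, Theorems 3.1–3.3]). *Assume (H). The rule is valid for $b=|\log\alpha|+\log\binom Jk$. For any valid choice $b\sim|\log\alpha|$, its expected sample size under $P_A$ and the infimum over all valid procedures are both asymptotic to $|\log\alpha|/m$ as $\alpha\to0$.*

*Proof.* Suppose the rule misclassifies every stream in a $k$-set $S$. Then the likelihood ratio $dP_{A\triangle S}/dP_A$ at stopping equals $\exp\sum_{j\in S}|\lambda_j|\ge e^b$. Ville's inequality and a union bound give validity.

The rule stops once $\lambda_j(n)/\mu_j\ge b/m$ for all $j$. So (9) holds with $b/m$ in place of $t(a,b)$, which gives the upper bound.

For the lower bound, let $(T,D)$ be valid. For $B\subseteq S_0$, put $C=(A\setminus S_0)\cup(S_0\setminus B)$. Then $P_C(T\le n,\ D\cap S_0=B)\le\alpha$. On $\mathcal F_n$ we have $dP_A/dP_C\le\exp\sum_{j\in S_0}|\lambda_j(n)|$. Summing over $B$ gives, for $q\in(0,1)$,

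$$
P_A(T\le n)\le P_A\Big(\sum_{j\in S_0}|\lambda_j(n)|\ge q|\log\alpha|\Big)+2^k\alpha^{1-q}.
$$

The right side tends to zero for $n=\lfloor q^2|\log\alpha|/m\rfloor$. Conclude as in Step 2. ∎

### 4.2. Composite hypotheses

Now stream $j$ has a parameter $\theta_j$ in one of two disjoint sets, $\Theta_0^j$ (noise) or $\Theta_1^j$ (signal). As before, the laws are mutually absolutely continuous at each finite time. The error constraints must hold for all parameters.

Let $l_j(n,\theta)$ be the log-likelihood, written as a sum of conditional log-densities, and let $l_{j,i}(n)$ be its supremum over $\Theta_i^j$. Let $l_j^*(n)$ be the same sum with each term evaluated at an estimator based on strictly earlier data. Define

$$
\lambda_j^*=
\begin{cases}
l_j^*-l_{j,0}&\text{if }l_{j,0}<\min(l_{j,1},l_j^*),\\
l_{j,1}-l_j^*&\text{if }l_{j,1}<\min(l_{j,0},l_j^*).
\end{cases}
$$

The adaptive Leap rule uses $\lambda^*$ in place of $\lambda$. It does not stop while any coordinate is undefined.

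The assumptions of [1] give the following for each true parameter $\theta_j\in\Theta_i^j$.

1. For each $\theta'\in\Theta_{1-i}^j$, the ratio $(l_j(n,\theta_j)-l_j(n,\theta'))/n$ converges completely to a number $I_j(\theta_j,\theta')\in(0,\infty)$.
2. The infimum $m_j$ of these numbers over $\theta'$ is positive.
3. For each $q<1$, $\sum_nP\big(l_j^*(n)-l_{j,1-i}(n)<qnm_j\big)<\infty$.

**Theorem 3** ([1, Theorem 6.1]). *Under these assumptions, Theorem 1 holds for the adaptive Leap rule at every true parameter, with $\mu_j=m_j$ on $A$ and $\mu_j=-m_j$ off $A$.*

*Proof.* Put $M_j(n)=\exp(l_j^*(n)-l_j(n,\theta_j))$. Given the past, the next observations of the streams are independent. So every product of distinct $M_j$ is a martingale with mean one. Moreover, $1+M_j$ dominates $\exp((\lambda_j^*)^+)$ for $j\notin A$ and $\exp((\lambda_j^*)^-)$ for $j\in A$. Step 4 therefore applies with $W_S=\prod_{j\in S}(1+M_j)$.

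For the upper bound, let $j\in A$ and $q\in(0,1)$. By Markov's inequality for $M_j(n)$ and assumption 3, outside events of summable probability we have

$$
l_j^*(n)-l_j(n,\theta_j)<qnm_j\le l_j^*(n)-l_{j,0}(n).
$$

Then $l_{j,0}(n)<l_j(n,\theta_j)\le l_{j,1}(n)$. So $\lambda_j^*(n)$ is defined and $\lambda_j^*(n)/\mu_j\ge qn$. The case $j\notin A$ is symmetric. Thus (9) holds with a finite constant $K(q)$.

For the lower bound, follow [1] and choose $\theta_j'$ in the false hypothesis with $I_j(\theta_j,\theta_j')\le(1+\varepsilon)m_j$. Every competitor controls the errors in the simple problem $\theta_j$ versus $\theta_j'$, $j\in[J]$. For that problem, the quantity defined in (1) is at least $L_A/(1+\varepsilon)$. Apply Step 2 and let $\varepsilon\downarrow0$. ∎

## 5. An additive bound

A competitor's decision is usually close to being certified at the moment it stops. This gives a nonasymptotic comparison.

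**Theorem 4.** *In the setting of Section 1, suppose each stream has i.i.d. observations, with positive finite Kullback–Leibler numbers $I_0^j,I_1^j$. Use the thresholds (2). There is a constant $C$ such that, for all $A$ and all $\alpha,\beta\in(0,1)$,*

$$
0\le E_AT_L-N_A^*\le C\big(1+\alpha|\log\beta|+\beta|\log\alpha|\big).
$$

For example, the excess stays bounded as $\alpha\to0$ when $\beta=\alpha^d$ for any fixed $d>0$, and even when $\beta=e^{-1/\alpha}$.

*Proof.* The first inequality is Theorem 1(a). For the second, put $y_j=\operatorname{sgn}(\mu_j)\lambda_j$. For $z\ge0$, let $\nu(z)$ be the first $n\ge1$ with $\min_jy_j(n)\ge z$. The tail sum in Step 3, with $q=1/2$, gives

$$
E_A\nu(z)\le\frac{2z}{\min_j|\mu_j|}+1+K(1/2)\le C_1(1+z).
$$

Take $(T,D)\in\Delta(\alpha,\beta)$ with $E_AT<\infty$. We construct an $\mathcal F_T$-measurable $Z\ge0$ such that some set is certified once every $y_j$ has gained at least $Z$ since time $T$. The observations after $T$ are a fresh i.i.d. sample, so the lemma then gives

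$$
E_AT_L\le E_AT+C_1(1+E_AZ). \tag{10}
$$

Let $G=\{|D\setminus A|<k_1,\ |A\setminus D|<k_2\}$. On $G$, put

$$
Z=\sum_{\substack{S\subseteq D\\|S|=k_1}}\exp\Big(b-\sum_{j\in S\cap A}y_j(T)\Big)+\sum_{\substack{S\subseteq D^c\\|S|=k_2}}\exp\Big(a-\sum_{j\in S\setminus A}y_j(T)\Big).
$$

On $G$, each inner sum has at least one term. Also $Z$ is at least each exponent, because $e^u\ge u$. A gain of $Z$ in every coordinate therefore raises each inner sum to at least its threshold, and this certifies $D$.

Changing measure on each event $\{T=n\}$ gives, for $|S|=k_1$,

$$
E_A\Big[\exp\Big(-\sum_{j\in S\cap A}y_j(T)\Big);\ S\subseteq D\Big]=P_{A\setminus S}(T<\infty,\ S\subseteq D)\le\alpha.
$$

The terms of the second kind are bounded in the same way, using $P_{A\cup S}$. Hence

$$
E_A[Z;G]\le\tbinom J{k_1}\alpha e^b+\tbinom J{k_2}\beta e^a,
$$

which is a constant by (2).

On $G^c$, put $Z=a+b+\sum_je^{-y_j(T)}$. A gain of $Z$ makes every $y_j$ at least $a+b$, and this certifies $A$. The same change of measure gives $E_Ae^{-y_j(T)}\le1$, and $P_A(G^c)\le\alpha+\beta$. Hence

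$$
E_A[Z;G^c]\le(\alpha+\beta)(a+b)+J.
$$

Insert both bounds in (10), use $u|\log u|\le1$ on $(0,1)$, and take the infimum over $(T,D)$. There are finitely many sets $A$, so one constant serves for all of them. ∎

## References

Theorem and lemma numbers for [1] refer to its arXiv version.

[1] Y. Song and G. Fellouris, Sequential multiple testing with generalized error control: an asymptotic optimality theory. *Ann. Statist.* 47 (2019), 1776–1803. arXiv:1608.07014.

[2] A. Tsopelakos and G. Fellouris, Sequential anomaly identification with observation control under generalized error metrics. arXiv:2412.04693 (2024).

[3] J. Liu and Y. Song, Sequential multiple testing: a second-order asymptotic analysis. arXiv:2603.04685 (2026).

[4] G. Lorden, Integrated risk of asymptotically Bayes sequential tests. *Ann. Math. Statist.* 38 (1967), 1399–1422.

[5] G. Fellouris and A. G. Tartakovsky, Multichannel sequential detection, Part I: Non-i.i.d. data. *IEEE Trans. Inform. Theory* 63 (2017), 4551–4571.

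[6] R. H. Farrell, Limit theorems for stopped random walks. *Ann. Math. Statist.* 35 (1964), 1332–1343.

[7] A. Garivier and E. Kaufmann, Nonasymptotic sequential tests for overlapping hypotheses applied to near-optimal arm identification in bandit models. *Sequential Anal.* 40 (2021), 61–96. arXiv:1905.03495.
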